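\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Dobs}{\mathrm{Diff}_{\rm obs}}

\title{Observables for General Relativity with a canonical algebra\\ and no matter clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct observables for Einstein gravity, in vacuum or with scalar fields, which are invariant under all spacetime diffeomorphisms preserving a single observer and have exactly canonical Poisson brackets. No matter field serves as a clock. The observer selects a nearly hyperboloidal slice, and coordinates on it, by conditions on the induced metric alone. We prove that this slice exists and is unique in every smooth spacetime at all sufficiently small scales. We then compute the variations and the Poisson algebra of the observables, describe the residual gauge freedom, and solve all four constraints. The free data are two transverse traceless tensors, the matter fields, and a boundary traction which commutes with them. The non-locality found for Gaussian normal spacetime coordinates can therefore be avoided by a purely geometric construction.
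\end{abstract}

\section{Introduction}

\subsection{Relate time to 3-geometry}

In General Relativity the value of a field at a point has no meaning until one says how the point is found. One can find it from curvature scalars \cite{BK}, but this fails in spacetimes with symmetries. One can find it from a material medium \cite{BrownKuchar}, but then the theory has to contain that medium.

Duch, Kami\'nski, Lewandowski and \'Swie\.zewski \cite{DKLS} locate the points of a given spatial slice by sending geodesics from one observer. The fields written in these coordinates are invariant under the spatial diffeomorphisms which preserve the observer. The vector constraint can be solved, and the remaining variables have canonical brackets \cite{DKLS,Add,BLS}. The residual transformations are known \cite{DLS}. The metric observables even determine a complete, simply connected 3-geometry beyond the caustics \cite{LP}. The canonical reduction, however, covers three constraints out of four. The scalar constraint is left to a matter clock.

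The obvious remedy is to use geodesics of spacetime. It destroys the canonical algebra: two matter fields at different points of one slice no longer commute. This was found perturbatively by Donnelly and Giddings \cite{DG}, and exactly by Bodendorfer, Duch, Lewandowski and \'Swie\.zewski \cite{BDLS}, who traced it to gauge conditions which do not commute with each other. They asked which time gauges keep the algebra local. The answers they give use an additional matter field.

Canonical variables without a matter clock are known in other settings. The reductions of Arnowitt, Deser and Misner \cite{ADM} and of York \cite{York72} use a whole Cauchy surface, which is asymptotically flat or has constant mean curvature. Other reductions use null surfaces \cite{CFL,FK}. General frameworks for dressed observables and their causal properties are developed in \cite{GHK,Pul}. We know of no construction which gives canonical variables, for all four constraints, on a spacelike region around one observer in an arbitrary spacetime.

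In this work we give one. In any solution, and at any sufficiently small scale, the observer determines a spacelike ball with coordinates (Theorem \ref{thm1}). The Cauchy data on this ball are observables with an exactly canonical, local algebra (Theorem \ref{thm2}). They form a complete set, and all four constraints can be solved in terms of free data (Theorem \ref{thm3}).

Several ideas are borrowed. That a 3-geometry carries information about time is due to Baierlein, Sharp and Wheeler \cite{BSW}. Our operator \eqref{Dxi}, and the algebraic elimination of the lapse from it, appear in the thin sandwich problem \cite{BF}. The size of the 3-metric has long been used as a time variable \cite{Misner,ISY}. We use York's tensor decomposition \cite{York73} and the criterion of commuting gauge conditions from \cite{BDLS}. The variations are computed by the method of \cite{DKLS}.

\subsection{Fields and conventions}

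We consider a smooth Lorentzian metric $g$ on a 4-manifold $M$ and finitely many minimally coupled scalar fields $\phi_\alpha$, possibly none. The smooth potential $V(\phi)$ may include a cosmological constant. We set $16\pi G=1$. The data $(q,p,\phi,\pi)$ on a spacelike hypersurface have the usual ADM brackets. The extrinsic curvature is $K_{ij}=(p_{ij}-\frac12p^k{}_kq_{ij})/\sqrt q$. The constraints are $C_\perp=C^{\rm gr}_\perp+\mu$ and $C_i=C^{\rm gr}_i+j_i$, where
\begin{align}
C^{\rm gr}_\perp&=\frac{1}{\sqrt q}\Big(p^{ij}p_{ij}-\frac12(p^k{}_k)^2\Big)-\sqrt q\,R, & C_i^{\rm gr}&=-2q_{ik}\nabla_jp^{kj},\\
\mu&=\sum_\alpha\Big(\frac{(\pi^\alpha)^2}{2\sqrt q}+\frac{\sqrt q}2q^{ij}\partial_i\phi_\alpha\partial_j\phi_\alpha\Big)+\sqrt q\,V, & j_i&=\pi^\alpha\partial_i\phi_\alpha .
\end{align}
We identify a lapse and shift $\xi=(N,\vec N)$ with the spacetime vector $Nn+\vec N$, where $n$ is the unit normal, and write $C[\xi]=\int(NC_\perp+N^iC_i)$. In a solution, moving the hypersurface with velocity $\xi$ changes the data by $\{\,\cdot\,,C[\xi]\}$. In any spacetime, it changes the induced metric by
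\begin{equation}\label{Dxi}
\D\xi:=2NK+\Lie_{\vec N}q .
\end{equation}

\section{Deparametrization of space and time by 3-geometry}

\subsection{Idea}

Conditions imposed on $q$ alone commute with each other. By \eqref{Dxi} they cannot fix the lapse where $K=0$, so we give up slices which look like planes. On a hyperboloid in Minkowski space $K$ is proportional to $q$, and the lapse acts as a conformal rescaling. Three conditions on the conformal metric can then fix the coordinates, and one condition on the trace can fix the slice. Every spacetime looks flat at a small scale, so the same should work near any observer.

\subsection{The observer's slice}

An observer is a point $o\in M$ with a basis $(e^0_1,e^0_2,e^0_3,e^0_0)$ of $T_oM$. We consider the metrics for which the span of the first three vectors is spacelike. The Gram--Schmidt process, in the order written, gives an orthonormal frame $e_\mu$. Let $\Dobs$ consist of the diffeomorphisms of $M$ which fix $o$ and whose derivative there is triangular, with positive diagonal, in this ordered basis. This is the four-dimensional version of the group used in \cite{DKLS}.

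Our labels range over the closed ball $B=\{x\in\mathbb R^3:|x|\le\frac12\}$, with outer normal $\nu=2x$. The Euclidean metric on $B$ is denoted by $\one$. Dots, the trace $\tr$, and the integrals $\int$ over $B$ and $\oint$ over $\partial B$ refer to it. All fields on $B$ are smooth up to the boundary. Let $\T$ be the space of symmetric tensors with
\begin{equation}\label{TT}
\tr h=0,\qquad \partial_Jh_{IJ}=0\ \text{ in }B,\qquad h_{IJ}\nu^J=0\ \text{ on }\partial B .
\end{equation}
The model slice is the following piece of a hyperboloid in Minkowski space $(\mathbb R^4,\eta)$:
\begin{equation}\label{model}
X_0(x)=(\Omega|x|^2,\ \Omega x),\qquad \Omega=\frac{2}{1-|x|^2},\qquad q_0=K_0=\Omega^2\one .
\end{equation}
Fix a $C^\infty$ neighbourhood $\mathcal N$ of $(q_0,K_0)$ and a length $a>0$. We call a spacelike immersion $X:B\to M$, with induced data $(q,K)$, an \emph{adapted slice} if:
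\begin{itemize}
\item[(i)] $X(0)=o$ and $\partial_IX(0)=\sum_{J\le I}M_{IJ}e^0_J$ with $M_{II}>0$; the normal is chosen so that $n(0)=e_0$;
\item[(ii)] the induced metric has the form
\begin{equation}\label{gauge}
q=a^2\Omega^2(\one+h),\qquad h\in\T ;
\end{equation}
\item[(iii)] $(a^{-2}q,a^{-1}K)\in\mathcal N$.
\end{itemize}
Condition (i) attaches the slice to the observer and (ii) is the gauge condition. The open condition (iii) only selects a branch of solutions.

Let $U=\{z\in\mathbb R^4:|z|\le2\}$, whose interior contains $X_0(B)$. Put
\begin{equation}
\mathrm{Exp}_a(z)=\exp_o(az^\mu e_\mu),\qquad \hat g=a^{-2}\,\mathrm{Exp}_a^*\,g .
\end{equation}
Given a $C^\infty$ neighbourhood $\mathcal G$ of $\eta$ on $U$, call $g$ \emph{admissible} if $\mathrm{Exp}_a$ embeds $U$ and $\hat g\in\mathcal G$. This condition is open and $\Dobs$-invariant. Since $\hat g-\eta=O(a^2)$ in every $C^m(U)$, each metric is admissible for all sufficiently small $a$.

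\begin{theorem}\label{thm1}
For every sufficiently small $\mathcal N$ there is a $\mathcal G$ such that each admissible metric has exactly one adapted slice. The slice is embedded and depends smoothly on the metric.
\end{theorem}

The proof occupies Sections \ref{secell}--\ref{secslice}. It does not use the field equations.

\subsection{Observables on the adapted slice}\label{secobs}

For an admissible solution we define
\begin{equation}\label{obs}
Q_{IJ}(x),\quad P^{IJ}(x),\quad \Phi_\alpha(x),\quad \Pi^\alpha(x),\qquad x\in B,
\end{equation}
as the Cauchy data on the adapted slice, in the coordinates given by $X$. If $\psi\in\Dobs$, then $\psi^{-1}\circ X$ is adapted to $\psi^*g$. By uniqueness, the functions \eqref{obs} are $\Dobs$-invariant. This includes the diffeomorphisms which move points in time.

The canonical gravitational variables will be $h$, defined by \eqref{gauge}, and
\begin{equation}
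\varpi:=a^2\Omega^2P,\qquad Y:=\mathcal Y\varpi .
\end{equation}
Here $\mathcal Y$ is the Cotton--York tensor linearized at $\one$, a third order operator with constant coefficients. Let
\begin{equation}
(\LL u)_{IJ}=\partial_Iu_J+\partial_Ju_I-\tfrac23\delta_{IJ}\partial_Ku_K
\end{equation}
be the conformal Killing operator. We use the following facts \cite{GG,Beig}. The operator $\mathcal Y$ is formally self-adjoint, and its values are traceless and divergence free. On a simply connected domain its kernel consists of the tensors $\LL u+s\one$.

\section{Existence of the slice and variations of the observables}

\subsection{An elliptic problem on the ball}\label{secell}

The lapse enters \eqref{Dxi} without derivatives, whereas the induced metric depends on first derivatives of $X$. Solving for the slice therefore loses a derivative, as in the isometric embedding problem, and we use the Nash--Moser theorem.

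Write $\|\cdot\|_m$ for the Sobolev norm of order $m$. A map $\Psi$ is \emph{tame} if near each point it satisfies $\|\Psi(f)\|_m\le C_m(1+\|f\|_{m+r})$ for some fixed $r$ and all large $m$. It is \emph{smooth tame} if it is smooth and all its derivatives are tame. Smooth fields on a compact manifold with boundary form a tame Fr\'echet space, and so do the images of tame projections in it. Nonlinear differential operators, composition of functions, and composites of smooth tame maps are smooth tame \cite[Part II]{Hamilton}.

The theorem we need is \cite[Theorem III.1.1.1]{Hamilton}. Let $\Psi$ be a smooth tame map from an open set of a tame space to a tame space. Suppose its derivative is invertible at every point of that set, and the family of inverses is smooth tame. Then $\Psi$ is locally invertible, with smooth tame local inverses.

One linear problem will supply all our inverses. The kernel $\mathfrak c$ of $\LL$ consists of the ten-parameter family
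\begin{equation}\label{CKV}
k=b+Ax+\ell x+2(c\cdot x)x-|x|^2c,\qquad A^T=-A .
\end{equation}
If $k$ vanishes on $\partial B$, so do its even and odd parts. The even part gives $c=0$ and $b=0$, and the odd part gives $A=0$ and $\ell=0$. Hence
\begin{equation}
\V=\Big\{u:\oint u\cdot k=0\ \text{ for all }k\in\mathfrak c\Big\}
\end{equation}
is a complement of $\mathfrak c$ in the space of vector fields on $B$.

Write $Ju=(u,\partial u)$. For a smooth field $E$ of bilinear forms on such pairs, put
\begin{equation}
\beta_E(u,\zeta)=\int\big(\LL u\cdot\LL\zeta+E(Ju,J\zeta)\big).
\end{equation}
We consider sources of the form $\int f\cdot J\zeta=\int(f_0\cdot\zeta+f_1\cdot\partial\zeta)$. A boundary source is of this form too, since $\oint\tau\cdot\zeta=\int\partial_I(2x^I\tau\cdot\zeta)$ for any extension of $\tau$ to $B$.

\begin{lemma}\label{lem1}
There is $\varepsilon>0$ such that, for $\|E\|_{C^2}<\varepsilon$ and smooth $f$, exactly one smooth $u\in\V$ satisfies
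\begin{equation}\label{weak}
\beta_E(u,\zeta)=\int f\cdot J\zeta\qquad\text{for all }\zeta\in\V .
\end{equation}
The map $(E,f)\mapsto u$ is smooth tame, and
\begin{equation}\label{tame}
\|u\|_{m+1}\le C_m\big(\|f\|_m+\|E\|_m\|f\|_2\big),\qquad m\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Weak solution.} In three dimensions the conformal Korn inequality
\[
\|u\|_1\le C(\|\LL u\|_0+\|u\|_0)
\]
holds on all of $H^1(B)$, with no boundary condition \cite[Theorem 1.1]{Dain}. Since $\V\cap\mathfrak c=0$, Rellich's theorem improves it to $\|u\|_1\le C\|\LL u\|_0$ on $\V$.

Choose $\varepsilon$ so that, for $\|E\|_{C^0}\le\varepsilon$, the form $\beta_E$ is coercive on $\V$ and satisfies G\aa rding's inequality on $H^1(B)$, uniformly in $E$. The Lax--Milgram theorem gives a unique solution in the $H^1$ closure of $\V$, with $\|u\|_1\le C\|f\|_0$.

For a general $\zeta\in H^1$, the two sides of \eqref{weak} differ by $\oint k\cdot\zeta$, where $k\in\mathfrak c$ and $|k|\le C\|f\|_0$. We absorb this term in $f$, which multiplies $\|f\|_m$ by at most a constant. Then \eqref{weak} holds for all $\zeta\in H^1$.

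\emph{Smoothness.} Suppose a form with smooth coefficients satisfies G\aa rding's inequality on $H^1(B)$, and \eqref{weak} holds for all $\zeta\in H^1$. The regularity theorem for the natural boundary problem \cite[Theorem 4.18]{McLean} states that $u\in H^{m+1}$ for all $m\ge1$, with
\begin{equation}\label{reg}
\|u\|_{m+1}\le C\big(\|f_0\|_{m-1}+\|f_1\|_m+\|u\|_1\big).
\end{equation}
The constant depends on $m$ and $E$. For \emph{constant} $E$ with $|E|\le\varepsilon$ it can be chosen to depend on $m$ only. Indeed, these $E$ form a compact set, and \eqref{reg} survives a small change of $E$ with twice the constant.

\emph{Tame estimate.} Fix $m\ge2$. Take a partition of unity $\varphi_i$ with supports of diameter at most $d$, and points $x_i$ in these supports. Let $0\le\psi_i\le1$ equal one on the support of $\varphi_i$ and vanish at distance greater than $2d$ from $x_i$. Then
\begin{equation}\label{frozen}
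\begin{split}
\beta_{E(x_i)}(\varphi_iu,\zeta)={}&\int f\cdot J(\varphi_i\zeta)+\big[\beta_E(\varphi_iu,\zeta)-\beta_E(u,\varphi_i\zeta)\big]\\
&-\int\psi_i\big(E-E(x_i)\big)\big(J(\varphi_iu),J\zeta\big).
\end{split}
\end{equation}
We apply \eqref{reg} to $\varphi_iu$, using Moser's inequality
\[
\|vw\|_m\le C_m(\|v\|_{C^0}\|w\|_m+\|v\|_m\|w\|_{C^0}).
\]
The square bracket in \eqref{frozen} has no term containing both $\partial u$ and $\partial\zeta$. It therefore contributes at most $C_{m,d}(\|u\|_m+\|E\|_m\|u\|_{C^1})$. The last term contributes at most
\[
C_m\,d\,\varepsilon\,\|\varphi_iu\|_{m+1}+C_{m,d}(1+\|E\|_m)\|u\|_{C^1}.
\]
Choose $d$, depending on $m$ only, so that $C_md\varepsilon\le\frac12$. Absorbing and summing over $i$ gives
\[
\|u\|_{m+1}\le C_m\big(\|f\|_m+\|u\|_m+(1+\|E\|_m)\|u\|_{C^1}\big).
\]
By interpolation, $\|u\|_m+\|u\|_{C^1}$ is bounded by an arbitrarily small multiple of $\|u\|_{m+1}$ plus a multiple of $\|u\|_1$. For $m=2$ this gives $\|u\|_{C^1}\le C\|u\|_3\le C\|f\|_2$. Inserting this bound for general $m$ gives \eqref{tame}.

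\emph{Dependence on $E$.} Write $u=R_Ef$. Subtracting two equations gives
\[
R_{E'}f-R_Ef=-R_{E'}\big((E'-E)(JR_Ef,\cdot\,)\big).
\]
By \eqref{tame} the solution map is continuous, and then differentiable. Its derivative is a composite of $R_E$ with differentiation and multiplication. By induction it is smooth tame.
\end{proof}

Integration by parts shows that a traceless tensor $S$ lies in $\T$ exactly when
\begin{equation}\label{Tweak}
\int S\cdot\LL\zeta=0\qquad\text{for all vector fields }\zeta .
\end{equation}
Lemma \ref{lem1} with $E=0$ therefore decomposes every symmetric tensor uniquely as
\begin{equation}\label{York}
S=S^{\rm TT}+\LL u+s\one,\qquad S^{\rm TT}\in\T,\quad u\in\V .
\end{equation}
The projections are tame and the three parts are $L^2$-orthogonal. We write $S^{\rm L}=S-S^{\rm TT}$ and call the space of such tensors $\T^\perp$.

\subsection{Decomposition of $\delta q$}

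We now split a variation of the metric into a motion of the slice and a part preserving \eqref{gauge}. The motion of the observer is measured by the ten numbers
\begin{equation}
\ob(\xi)=\big(N(0),\ N^I(0),\ \partial_IN(0),\ \partial_IN^J(0)\text{ for }J>I\big).
\end{equation}
A deformation $\xi$ preserves condition (i) to first order exactly when $\xi(0)=0$ and $\partial_I\xi(0)$ lies in the span of $\partial_1X(0),\dots,\partial_IX(0)$. This says that $\ob(\xi)=0$.

Put $a=1$; the general case follows by scaling. Let $(q,K)$ be close to $(q_0,K_0)$ in $C^4$. Given a symmetric tensor $S$ and $y\in\mathbb R^{10}$, we solve
\begin{equation}\label{lin}
\Omega^{-2}\D\xi-S\in\T,\qquad \ob(\xi)=y
\end{equation}
for $\xi=(N,u)$. The trace of the first condition determines the lapse:
\begin{equation}\label{lapse}
N=\frac{\Omega^2\tr S-\tr\Lie_uq}{2\tr K}.
\end{equation}
Define
\begin{equation}\label{defA}
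\kappa=\frac{K}{\tr K},\qquad \mathsf pS=S-\kappa\tr S,\qquad \A u=\mathsf p\big(\Omega^{-2}\Lie_uq\big).
\end{equation}
The projection $\mathsf p$ annihilates $K$ and fixes traceless tensors. By \eqref{Tweak}, the rest of the first condition is therefore
\begin{equation}\label{shift}
\int\A u\cdot\LL\zeta=\int\mathsf pS\cdot\LL\zeta\qquad\text{for all }\zeta .
\end{equation}
Both sides vanish for $\zeta\in\mathfrak c$, so it is enough to take $\zeta\in\V$.

For the model, $\kappa=\one/3$ and $\A=\LL$. In general the left side of \eqref{shift} is thus a form $\beta_E$ with $E$ small in $C^3$. By Lemma \ref{lem1}, the solutions of \eqref{shift} are
\begin{equation}
u=u_S+k+u_k,\qquad k\in\mathfrak c .
\end{equation}
Here $u_S\in\V$ solves \eqref{shift}, and $u_k\in\V$ solves it with $\mathsf pS$ replaced by $-\A k=-(\A-\LL)k$. Estimate \eqref{tame} gives
\[
\|u_k\|_{C^2}\le C\|u_k\|_4\le C\|E\|_{C^3}|k|.
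\]

The condition $\ob(\xi)=y$ is now a system of ten linear equations for $k$. By \eqref{lapse} it involves only the 2-jet of $u$ at the origin, so its matrix is close to that of the model. For the model with $S=0$ we have
\[
u=k,\qquad N=-k\cdot\partial\ln\Omega-\tfrac13\partial_Ik^I .
\]
Suppose that $\ob(\xi)=0$. In the notation \eqref{CKV}, the conditions on the shift give $b=0$ and $A=0$. Then $N=-\ell-2c\cdot x+O(|x|^2)$, and the conditions on the lapse give $\ell=0$ and $c=0$. The matrix is therefore invertible for the model and near it. Every step above is smooth tame, so we have proved the following.

\begin{lemma}\label{lem2}
For $(q,K)$ in a $C^4$ neighbourhood of $(q_0,K_0)$, problem \eqref{lin} has exactly one solution. It is a smooth tame function of $(q,K,S,y)$.
\end{lemma}

From now on $\mathcal N$ lies in this neighbourhood. For any variation $\delta q$ on an adapted slice, Lemma \ref{lem2} gives a unique $\xi[\delta q]$ such that
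\begin{equation}\label{decomp}
\delta q=\D\xi[\delta q]+\delta\widetilde q,\qquad \ob(\xi[\delta q])=0,\qquad \Omega^{-2}\delta\widetilde q\in\T .
\end{equation}
In particular,
\begin{equation}\label{key}
\xi[w]=0\qquad\text{whenever}\quad \Omega^{-2}w\in\T .
\end{equation}

\subsection{Determining the slice}\label{secslice}

We can now prove Theorem \ref{thm1}. The map $\mathrm{Exp}_a$ reduces the problem to a metric $\hat g$ on $U$, with $a=1$ and the observer given by the coordinate frame at the origin.

Let $\mathcal X$ be the space of smooth maps $X:B\to\mathbb R^4$ such that $X(0)=0$, and $\partial_IX^\mu(0)=0$ unless $1\le\mu\le I$. It has codimension ten and contains $X_0$. Near $(\eta,X_0)$ consider the smooth tame map
\begin{equation}
(\hat g,X)\ \longmapsto\ \Big(\hat g,\ \big(\Omega^{-2}X^*\hat g-\one\big)^{\rm L}\Big),\qquad X\in\mathcal X .
\end{equation}
It sends $(\eta,X_0)$ to $(\eta,0)$. Its second component lies in $\T^\perp$ and vanishes exactly when \eqref{gauge} holds.

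The elements of $\mathcal X$, decomposed into lapse and shift along $X$, are the $\xi$ with $\ob(\xi)=0$. The derivative of our map is
\[
(\delta\hat g,\xi)\ \longmapsto\ \Big(\delta\hat g,\ \big(\Omega^{-2}(X^*\delta\hat g+\D\xi)\big)^{\rm L}\Big).
\]
By Lemma \ref{lem2} it is invertible at every point near $(\eta,X_0)$, with a smooth tame inverse. The Nash--Moser theorem gives neighbourhoods $\mathcal G_1$ of $\eta$ and $\mathcal X_1$ of $X_0$ such that each $\hat g\in\mathcal G_1$ has exactly one $X(\hat g)\in\mathcal X_1$ satisfying \eqref{gauge}. It depends smoothly on $\hat g$. We take $\mathcal X_1$ to consist of embeddings satisfying (i).

It remains to show that every adapted slice lies in $\mathcal X_1$. Along a ray $s\mapsto sx$, the vectors $X_J=\partial_JX$ and $n$ obey the Gauss--Weingarten equations
\begin{equation}
\frac{dX}{ds}=x^IX_I,\qquad \frac{DX_J}{ds}=x^I\big(\Gamma^L_{IJ}X_L+K_{IJ}n\big),\qquad \frac{Dn}{ds}=x^IK_I{}^JX_J ,
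\end{equation}
where $\Gamma$ is the connection of $q$. Condition (i) fixes the initial values, because a triangular matrix with positive diagonal is determined by its Gram matrix $q(0)$.

The solutions of these equations, and their derivatives in $x$, depend continuously on $(\hat g,q,K)$. So if $\mathcal N$ and $\mathcal G_2\subset\mathcal G_1$ are small and $\hat g\in\mathcal G_2$, an adapted slice never leaves $U$ and belongs to $\mathcal X_1$.

Finally, choose $\mathcal G\subset\mathcal G_2$ so small that the data of $X(\hat g)$ lie in $\mathcal N$. This proves Theorem \ref{thm1}.

\subsection{The variations and their meaning}

Fix an admissible solution, and use the ADM phase space of a hypersurface which extends its adapted slice. Only the data on $B$ will enter. Consider the smeared observable
\begin{equation}
F=\int\big(v\cdot Q+w\cdot P+\lambda^\alpha\Phi_\alpha+\chi_\alpha\Pi^\alpha\big),
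\end{equation}
with test fields supported in the interior of $B$. Let $F^0$ be the same expression in the fields $(q,p,\phi,\pi)$ on the fixed hypersurface.

Let the solution vary, with variation $(\delta q,\delta p,\delta\phi,\delta\pi)$ of its data on that hypersurface. By Theorem \ref{thm1} the adapted slice moves with some velocity $\delta X$. Differentiating (i) and (ii) gives
\[
\ob(\delta X)=0,\qquad \Omega^{-2}(\delta q+\D\,\delta X)\in\T .
\]
Comparison with \eqref{decomp} shows that $\delta X=-\xi[\delta q]$. Therefore
\begin{equation}\label{variation}
\delta F=\delta F^0-\big\{F^0,C[\xi]\big\}\Big|_{\xi=\xi[\delta q]} .
\end{equation}
The correction to $\delta F^0$ depends on $\delta q$ only, although it now accounts for a motion in time as well as in space. It is a distribution supported in $B$.

Formula \eqref{variation} also makes sense for variations which violate the constraints. By \eqref{decomp}, it defines the unique covector with two properties. It agrees with $\delta F^0$ along the gauge surface \eqref{gauge}, and it annihilates the flows of all $C[\xi]$ with $\ob(\xi)=0$. The Poisson bracket of such covectors is the Dirac bracket of our gauge. It is the bracket used for the geodesic gauges in \cite{DKLS,BLS,BDLS}. In Section \ref{secres} we check that a material observer leads to the same bracket.

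\section{Poisson brackets of the observables}

\subsection{Brackets of two observables}

By \eqref{variation}, the derivatives of $F$ with respect to $p$, $\phi$ and $\pi$ are the smooth test fields $w$, $\lambda$ and $\chi$. Only the derivative with respect to $q$ is a distribution. In the bracket with a second observable $F'$ it is paired with the smooth field $w'$. The bracket is thus well defined, and
\begin{equation}\label{bracket}
\{F,F'\}=\{F^0,F'^0\}-\big\{F^0,C[\xi[w']]\big\}+\big\{F'^0,C[\xi[w]]\big\}.
\end{equation}
On the right, $\xi[w]$ and $\xi[w']$ are held fixed inside the brackets. The data on the adapted slice are the observables themselves, so \eqref{bracket} expresses the whole algebra in terms of \eqref{obs}.

If neither $F$ nor $F'$ contains $P$, both corrections vanish. They also vanish if $P$ enters through $\int\sigma\cdot\varpi$ with $\sigma\in\T$: then $w=a^2\Omega^2\sigma$, and \eqref{key} applies. In particular we may take $\sigma=\mathcal Yv'$ for any compactly supported $v'$, for which $\int\sigma\cdot\varpi=\int v'\cdot Y$. We have obtained the following result.

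\begin{theorem}\label{thm2}
At every admissible solution, for labels and test fields in the interior of $B$,
\begin{equation}\label{canon}
\{\Phi_\alpha(x),\Pi^\beta(x')\}=\delta_\alpha^\beta\,\delta(x-x'),\qquad
\Big\{\int v\cdot h,\int\sigma\cdot\varpi\Big\}=\int v\cdot\sigma\quad(\sigma\in\T).
\end{equation}
All other brackets among $\Phi$, $\Pi$, $h$ and the functions $\int\sigma\cdot\varpi$ vanish. The fields $(h,Y,\Phi,\Pi)$ form a local algebra with constant coefficients, in which
\begin{equation}
\Big\{\int v\cdot h,\int v'\cdot Y\Big\}=\int v\cdot\mathcal Yv' .
\end{equation}
\end{theorem}

No expansion in $G$ or in $a$ has been made. In particular $\{\Phi_\alpha(x),\Phi_\beta(x')\}=0$, which is the relation that fails in \cite{DG,BDLS}.

One may also relabel the matter fields by the geodesic distances and angles of the metric $Q$, as in \cite{DKLS}. Their derivatives with respect to $p$ still vanish, so their brackets stay canonical.

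\subsection{Brackets with the constraints}\label{secres}

Let $\zeta$ be an arbitrary lapse and shift. Inserting the flow of $C[\zeta]$ into \eqref{variation} gives
\begin{equation}\label{resid}
\{F,C[\zeta]\}=\{F^0,C[\Delta]\},\qquad \Delta=\zeta-\xi[\D\zeta].
\end{equation}
By \eqref{decomp} and Lemma \ref{lem2}, $\Delta$ is the unique solution of
\begin{equation}\label{Delta}
\Omega^{-2}\D\Delta\in\T,\qquad \ob(\Delta)=\ob(\zeta).
\end{equation}
So the observables commute with the scalar and vector constraints whenever $\ob(\zeta)=0$. The residual transformations form a ten-dimensional family, which translates, rotates and boosts the observer. In Minkowski space they are the restrictions of the ten Killing fields.

The residual freedom disappears if the observer is a physical object. Suppose four of the scalar fields, $\theta^\mu$, have a nondegenerate common zero. Let it be $o$, and let the observer's basis be dual to $d\theta^\mu(o)$. The fields $\theta^\mu$ are used at this one event only. Condition (i) then becomes a condition on the 1-jet of $\theta\circ X$ at the origin.

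In \eqref{variation}, the field $\xi$ now solves \eqref{lin} with $S=\Omega^{-2}\delta q$ and with $y$ a linear function of the 1-jet of $\delta\theta$ at the origin. For the flow of any $C[\zeta]$, uniqueness gives $\xi=\zeta$ and hence $\delta F=0$. The observables therefore commute with \emph{all} the constraints. Their brackets do not change if constraints are added to them.

The only new term in $\delta F$ is a derivative with respect to $\theta$. In a bracket it is paired with a derivative with respect to the momentum of $\theta$. For observables which do not contain that momentum, \eqref{bracket} and Theorem \ref{thm2} are thus unchanged.

\section{Application: dynamics and the four constraints}

\subsection{Dynamics}

Let the observer fall freely in the direction $e_0$, carrying a parallel frame, and let $\tau$ be its proper time. While the metric stays admissible we obtain a smooth family of adapted slices. Its velocity $\Delta=(N,\vec N)$ preserves \eqref{gauge}, so it satisfies the first condition in \eqref{Delta}.

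At the origin we have $\Delta=n$, and
\[
\nabla_I\Delta=(\partial_IN)\,n+(K_I{}^J+\partial_IN^J)\,\partial_JX .
\]
Since the frame is parallel, this vector lies in the span of $\partial_1X,\dots,\partial_IX$. Hence
\begin{equation}
\frac{dF}{d\tau}=\{F^0,C[\Delta]\},\qquad \ob(\Delta)=\big(1,\ 0,\ 0,\ -K_I{}^J(0)\text{ for }J>I\big).
\end{equation}
By Lemma \ref{lem2}, $\Delta$ is a function of $Q$ and $P$. The rate of change of the observables is thus expressed by the observables. This is an identity along solutions. We do not claim that it is a well-posed evolution problem, since signals can enter the ball through its boundary.

\subsection{Solving the constraints}

We prescribe the metric \eqref{gauge} and solve all four constraints for the momentum. For this we need one boundary quantity, the traction
\begin{equation}
t_I=Q_{IK}P^{KJ}\nu_J\qquad\text{on }\partial B .
\end{equation}
Let $\bar t$ be its $L^2(\partial B)$-orthogonal projection onto the complement of $\mathfrak c|_{\partial B}$. Put $a=1$ again, and consider the smooth tame map
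\begin{equation}
\Psi(h,\varpi)=\big(h,\ \varpi^{\rm TT},\ \bar t,\ C^{\rm gr}_\perp,\ C^{\rm gr}_I\big),\qquad h\in\T,
\end{equation}
where $q=\Omega^2(\one+h)$ and $p=\Omega^{-2}\varpi$.

The model has $\varpi=-2\Omega^3\one$, and its traction is a multiple of the dilation field $x$. So $\Psi$ vanishes there. We show that the derivative of $\Psi$ is invertible at all nearby points. It is triangular, so we may keep $h$ fixed.

Prescribe the values $(\sigma,\tau,\gamma,\gamma_I)$ of the last four components of the derivative. By \eqref{York} we may write
\[
\delta\varpi=\sigma+\LL W+s\one,\qquad W\in\V .
\]
The linearized scalar constraint is the algebraic equation $2K\cdot\delta p=\gamma$. It gives
\begin{equation}\label{s}
s=s_0-\kappa\cdot\LL W,\qquad s_0=\frac{\Omega^2\gamma}{2\tr K}-\kappa\cdot\sigma .
\end{equation}

For any vector field $\zeta$, integration by parts gives
\begin{equation}\label{green}
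\int p\cdot\Lie_\zeta q=\int\zeta^IC_I^{\rm gr}+2\oint\zeta\cdot t ,
\end{equation}
and both sides are linear in $p$. The space $\V$ contains all fields supported in the interior, and its boundary values are exactly the fields orthogonal to $\mathfrak c$. So the equations $\delta C_I^{\rm gr}=\gamma_I$ and $\delta\bar t=\tau$ together are equivalent to
\[
\int\delta p\cdot\Lie_\zeta q=\int\zeta^I\gamma_I+2\oint\zeta\cdot\tau\qquad\text{for all }\zeta\in\V .
\]

For any symmetric tensor $S$ we have $(\LL W-(\kappa\cdot\LL W)\one)\cdot S=\LL W\cdot\mathsf pS$. Inserting \eqref{s}, we arrive at
\begin{equation}
\int\LL W\cdot\A\zeta=\int\zeta^I\gamma_I+2\oint\zeta\cdot\tau-\int\Omega^{-2}(\sigma+s_0\one)\cdot\Lie_\zeta q,\qquad\zeta\in\V .
\end{equation}
The form on the left is the transpose of that in \eqref{shift}, so Lemma \ref{lem1} applies. It gives a unique $W$, which is a smooth tame function of all the data.

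By the Nash--Moser theorem, $\Psi$ is a diffeomorphism near the model. We take $\mathcal N$ so small that the data in $\mathcal N$ satisfying \eqref{gauge} are mapped diffeomorphically onto an open neighbourhood $\mathcal W$ of zero.

The constraints prescribe the last two components of $\Psi$ in terms of $\mu$ and $j$, which do not depend on $P$. Under the rescaling to $a=1$, the quantities $\varpi$, $t$ and $C_I$ are divided by $a^2$, and $C_\perp$ by $a$. We conclude:

\begin{theorem}\label{thm3}
The solutions of all four constraints on $B$ which satisfy (ii) and (iii) are in smooth one-to-one correspondence with the data
\begin{equation}\label{free}
h\in\T,\qquad\varpi^{\rm TT}\in\T,\qquad\Phi_\alpha,\qquad\Pi^\alpha,\qquad\bar t\perp\mathfrak c ,
\end{equation}
restricted only by the open condition $(h,a^{-2}\varpi^{\rm TT},a^{-2}\bar t,-a^{-1}\mu,-a^{-2}j)\in\mathcal W$.
\end{theorem}

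We add four consequences.

\paragraph{Completeness.} Two admissible solutions with the same data \eqref{free} have the same Cauchy data on $B$. By uniqueness in the Cauchy problem \cite{CBG,Ringstrom}, the interiors of their slices have isometric neighbourhoods, and the isometry respects the matter fields and the observer. Conversely, such an isometry between neighbourhoods of the closed slices preserves all the observables, by the uniqueness in Theorem \ref{thm1}. Each allowed choice of \eqref{free} generates a spacetime, namely the Cauchy development of the open ball.

\paragraph{The local variables suffice.} The field $Y=\mathcal Y\varpi^{\rm TT}$ determines $\varpi^{\rm TT}$. Indeed, let $\sigma\in\T$ and $\mathcal Y\sigma=0$. Then $\sigma=\LL W$ in the open ball. For $r<1$ the tensor $\sigma(rx)$ equals $\LL$ applied to $W(rx)/r$, which is smooth on all of $B$. By \eqref{Tweak}, $\int\sigma(x)\cdot\sigma(rx)\,d^3x=0$. Letting $r\to1$ gives $\sigma=0$. So $(h,Y,\Phi,\Pi,\bar t)$ is a complete set.

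\paragraph{The traction commutes with the canonical variables.} Let $\zeta$ be a vector field on $B$ which vanishes near the origin. By \eqref{green}, on solutions $2\oint\zeta\cdot t$ equals
\[
F'=\int\big(P\cdot\Lie_\zeta Q+\zeta^Ij_I\big).
\]
Let $F$ be one of the smeared variables of Theorem \ref{thm2}. Since $F^0$ has compact support, the pairings in \eqref{bracket} remain well defined for this $F'$.

We have $\xi[w]=0$. We also have $w'=\Lie_\zeta q$, so that $\xi[w']=(0,\zeta)$. Moreover, $F'^0$ differs from $C[(0,\zeta)]$ by a boundary term, and hence $\{F^0,F'^0\}=\{F^0,C[(0,\zeta)]\}$. The first two terms of \eqref{bracket} cancel and the third vanishes. Thus $\{F,F'\}=0$.

\paragraph{Darboux coordinates.} Since $\delta Q=a^2\Omega^2\delta h$ with $\delta h\in\T$, the symplectic potential of the ball is
\begin{equation}
\int\big(P\cdot\delta Q+\Pi^\alpha\delta\Phi_\alpha\big)=\int\big(\varpi^{\rm TT}\cdot\delta h+\Pi^\alpha\delta\Phi_\alpha\big).
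\end{equation}
The kernel of its exterior derivative consists exactly of the variations of $\bar t$. On each level set of $\bar t$, the remaining data \eqref{free} are Darboux coordinates, and inverting the symplectic form reproduces \eqref{canon}. The traction plays the role of the boundary charges of a finite gravitating region \cite{DF}.

\section{Summary}

We have attached to a single observer a spacelike ball with coordinates, selected by the condition \eqref{gauge} on its induced metric. It exists and is unique in every smooth spacetime at all sufficiently small scales, including spacetimes with symmetries. The Cauchy data on it are invariant under the spacetime diffeomorphisms which preserve the observer. This extends the invariance obtained in \cite{DKLS} from the vector constraint to all four constraints, without a matter clock.

The position of the slice responds only to variations of the 3-metric, as \eqref{variation} shows. For this reason the matter fields and the two gravitational polarizations keep the canonical brackets \eqref{canon}. Together with the boundary traction they are free data for all four constraints. The non-locality of \cite{DG,BDLS} is thus a property of the geodesic gauge, and is not forced by locating events geometrically from one observer.

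The result has three limits. First, the scale $a$ has to be small compared with the scales on which the geometry varies. Second, the algebra is local, but the position of a labelled point depends on the geometry of the whole ball rather than of one geodesic. Third, Theorem \ref{thm2} concerns one observer at one instant, and we make no claim about brackets between different slices.

There is no conflict with the dressing theorem of \cite{DG2}. That theorem concerns quantities which are invariant under all compactly supported diffeomorphisms and are perturbative around the flat vacuum. Ours either transform under the ten motions \eqref{resid} of the observer, or refer to a material observer which is absent in the vacuum.

\end{document}
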